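# From the quantum Boltzmann equation to the quantum Landau equation: convergence of solutions and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualdani, Pavlović, Toyota and Wynter proved that the quantum Boltzmann operator converges weakly to the quantum Landau operator, at any rate $\varepsilon^\eta$ with $\eta<1$. We prove that *solutions* of the spatially inhomogeneous equations converge. The result holds for bosons and fermions, for large data, and on every time interval on which the Landau solution is smooth. At high frequencies the potential only needs a finite Landau coefficient. We also determine the exact rate for every such potential. For smooth potentials it is $\varepsilon^2$, which improves the known rate $\varepsilon$ in the classical limit as well. The screened Coulomb potential is covered after division by the Coulomb logarithm.

## 1. Introduction

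### 1.1 Setting

Let $\theta=1$ for bosons and $\theta=-1$ for fermions. Let $\alpha,\alpha_0\ge0$, and put $\beta=\theta\alpha$, $\beta_0=\theta\alpha_0$. For a real radial potential $V$ on $\mathbb R^3$, the quantum Boltzmann operator of [GPTW] is
$$
Q^{\alpha,\varepsilon}(f)(v)=\frac1{8\pi^2\varepsilon^2}\iint\Big[\hat V(k)+\theta\hat V\Big(k+\frac u\varepsilon\Big)\Big]^2\delta(\varepsilon|k|^2+k\cdot u)\,F\,dk\,dv_*,
$$
$$
F=f'f_*'(1+\beta f)(1+\beta f_*)-ff_*(1+\beta f')(1+\beta f_*').
$$
Here $u=v-v_*$, $v'=v+\varepsilon k$ and $v_*'=v_*-\varepsilon k$. The quartic terms in $F$ cancel.

With $K(u)=|u|^{-1}(I-u\otimes u/|u|^2)$, the quantum Landau operator is
$$
L^\beta(f)=\operatorname{div}_v\int K(u)\big[f_*(1+\beta f_*)\nabla f-f(1+\beta f)(\nabla f)_*\big]dv_* .
$$
For rough $f$ it is defined, as in [GPTW], by
$$
\int\psi L^\beta(f)=\iint\Big[K(u):\nabla^2\psi-\frac{2u}{|u|^3}\cdot\big(\nabla\psi-(\nabla\psi)_*\big)\Big]ff_*(1+\beta f_*)\,dv\,dv_*. \tag{1}
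$$
Put $I_a=\int_0^\infty\mu^a\hat V(\mu)^2d\mu$ and $B=I_3/8\pi$. We compare the equations
$$
\partial_tf+v\cdot\nabla_xf=Q^{\alpha,\varepsilon}(f), \tag{B}
$$
$$
\partial_tg+v\cdot\nabla_xg=BL^{\beta_0}(g). \tag{L}
$$

### 1.2 Previous results

**The classical limit** ($\alpha\sim\varepsilon^3$, $\alpha_0=0$). Benedetto and Pulvirenti [BP] proved weak convergence of the operators. He, Lu and Pulvirenti [HLP] proved weak convergence, along subsequences, of isotropic homogeneous solutions.

The best quantitative result I know is due to He, Lu, Pulvirenti and Zhou [HLPZ, Theorem 1.3]. Homogeneous solutions converge in Sobolev spaces, for a short time, at rate $\varepsilon^\vartheta$ with $\vartheta\le1$. They assume $I_0+I_{3+\vartheta}<\infty$ and moment bounds on $\hat V'$.

**The quantum limit** ($\alpha_0>0$). Gualdani, Pavlović, Toyota and Wynter [GPTW, Theorem 1.1] proved
$$
\int\psi\,\big(Q^{\alpha,\varepsilon}(f)-BL^{\beta_0}(f)\big)dv=O(\varepsilon^\eta+|\alpha-\alpha_0|),\qquad 0<\eta<1 .
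$$
They assume $I_1+I_{5+2\eta}<\infty$, $\psi\in W^{3,\infty}$, and $\langle v\rangle^\nu f\in W^{2,\infty}$ with $\nu>3$. In their Remark 2 they expect convergence to persist when only $\langle v\rangle^\nu f\in L^\infty$.

I know of no earlier result on convergence of solutions of (B) to (L) when $\alpha_0>0$, or in the inhomogeneous setting. The different limit $\alpha_0\to0$ within (L) is treated for fermions in [S].

### 1.3 New results

Except in Theorem 4, we assume only
$$0<I_1+I_3<\infty .$$
The condition $I_3<\infty$ is needed for (L) to make sense. Define
$$
\mathcal E(\varepsilon)=\int_0^\infty\mu^3\hat V(\mu)^2\min(1,\varepsilon^2\mu^2)\,d\mu .
$$
As $\varepsilon\to0$ we have $\mathcal E(\varepsilon)\to0$ and $\varepsilon^{-2}\mathcal E(\varepsilon)\to I_5\in(0,\infty]$. Also $\mathcal E(\varepsilon)\le I_{3+\eta}\,\varepsilon^\eta$ for $0\le\eta\le2$.

**Theorem 1 (operators).** Let $\nu>3$ and $\psi\in W^{3,\infty}(\mathbb R^3)$.

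(a) If $\|f\|_*:=\|\langle v\rangle^\nu f\|_{W^{2,\infty}}<\infty$, then
$$
\Big|\int\psi\big(Q^{\alpha,\varepsilon}(f)-BL^{\beta_0}(f)\big)\Big|\le C_\nu\|\psi\|_{W^{3,\infty}}\Big[\mathcal E(\varepsilon)\big(\|f\|_*^2+\alpha\|f\|_*^3\big)+B|\alpha-\alpha_0|\,\|f\|_*^3\Big].
$$

(b) If only $\langle v\rangle^\nu f\in L^\infty$, the left side still tends to $0$ as $\varepsilon\to0$ and $\alpha\to\alpha_0$.

Under the hypotheses of [GPTW], part (a) replaces $\varepsilon^\eta$ by $\varepsilon^2$. Part (b) proves the convergence expected in their Remark 2, without a rate.

Let $\Omega=\mathbb T^3$ or $\mathbb R^3$. Fix $\ell>2$ and put $W=\langle v\rangle^{2\ell}$. Let $X^k$ be the Hilbert space with inner product
$$
(f,g)_k=\sum_{|\gamma|\le k}\int_{\Omega\times\mathbb R^3}W\,\partial_{x,v}^\gamma f\,\partial_{x,v}^\gamma g
$$
and norm $\|\cdot\|_k$. Call $f$ *admissible* for $\beta$ if $f\ge0$ and $1+\beta f\ge0$.

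**Theorem 2 (solutions).** Let $N\ge6$ and $T<\infty$. Let $g\in C([0,T];X^{N+2})$ solve (L), with $\sup_t\|g(t)\|_{N+4}\le K_0$. There are $c,C>0$, depending only on $N,\ell,T,K_0,B,\alpha_0$, with the following property. Suppose $f_0\in X^N$ is admissible for $\beta$ and
$$
\Delta:=\mathcal E(\varepsilon)+|\alpha-\alpha_0|+\|f_0-g(0)\|_N\le c .
$$
Then (B) has a unique solution $f^\varepsilon\in C([0,T];X^N)$ with datum $f_0$. It is admissible, and
$$
\sup_{0\le t\le T}\|f^\varepsilon(t)-g(t)\|_N\le C\Delta .
$$
Moreover, for every datum in $X^{N+4}$ that is admissible for $\beta_0$, such a $g$ exists for some $T>0$.

**Theorem 3 (the rate is exact for every potential).** Given $\alpha_0$, there are a Gaussian $f_0(v)$, admissible for all $\alpha\le\alpha_0+1$, a function $\psi\in C_c^\infty(\mathbb R^3)$ and $c>0$, all independent of $V$, with the following property. If $\alpha=\alpha_0+o(\mathcal E(\varepsilon))$, then for small $\varepsilon$
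$$
\int\psi\big(Q^{\alpha,\varepsilon}(f_0)-BL^{\beta_0}(f_0)\big)dv\ge c\,\mathcal E(\varepsilon).
$$
The homogeneous solutions with datum $f_0$ satisfy
$$
\int\psi\,(f^\varepsilon-g)(t)\,dv\ge\tfrac c2\,t\,\mathcal E(\varepsilon)\qquad(0\le t\le t_0),
$$
where $t_0>0$ does not depend on $\varepsilon$.

These theorems include the classical scaling $\alpha=(2\pi\varepsilon)^3$. A remark in [HLPZ] asserts that the rate $\varepsilon$ is sharp for smooth potentials. For smooth data the rate is in fact $\varepsilon^2$. We do require more derivatives of the data than [HLPZ].

**Theorem 4 (screened Coulomb potential).** Let $\hat V(\mu)=(1+\mu^2)^{-1}$, so that $I_3=\infty$, and let $\varepsilon\le\frac12$. Divide the right side of (B) by $\log(1/\varepsilon)$. Then Theorem 2 holds with $B=1/8\pi$ and with $1/\log(1/\varepsilon)$ in place of $\mathcal E(\varepsilon)$.

Since $T$ is arbitrary, Theorem 2 combines with global regularity for (L). Call an admissible solution $G$ of (L) on $\mathbb T^3$ *globally regular* if:

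- it attains its datum in $L^1$;
- each norm $\|\langle v\rangle^kG(t)\|_{L^\infty}$ is bounded on bounded time intervals;
- each Schwartz seminorm of $G(t)$ is bounded on compact subsets of $(0,\infty)$.

**Corollary 5.** Let $\alpha(\varepsilon)\to\alpha_0$. Let $f_0$ be a Schwartz datum, admissible for each $\alpha(\varepsilon)$, that has a globally regular solution $G$. Then for every $T$ and $N\geq6$, and all small $\varepsilon$, the solution $f^\varepsilon$ exists on $[0,T]$ and
$$\sup_{[0,T]}\|f^\varepsilon-G\|_N\le C\big(\mathcal E(\varepsilon)+|\alpha-\alpha_0|\big).$$

Global solutions for large Schwartz data are available in two cases:

- fermions with $\alpha_0>0$ and any datum $0\le f_0\le1/\alpha_0$, by Golding and Henderson [GH, Theorems 1.1 and 1.4];
- $\alpha_0=0$ and homogeneous data bounded by a Maxwellian, by Guillen and Silvestre [GS, Theorem 1.2 and §2].

Both papers state Schwartz regularity for each $t>0$ and obtain it from interior estimates. To apply the corollary we use it in its locally uniform form. None of our proofs depends on these two papers.

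**Method.** We use Carleman's classical parametrization of collisions to write $Q^{\alpha,\varepsilon}$ as an average of *centred finite-difference versions* of $L^\beta$. Centring gives second-order consistency. Smoothing by Radon transforms and circular means gives a stability estimate that is uniform in $\varepsilon$. As in [HLPZ], we use only the sign of the dissipation, and we integrate the terms of next-to-top order by parts. They credit the latter idea to Chaturvedi.

## 2. The collision operator as a difference scheme

Put $a=\varepsilon k$ and $b=v_*-v-a$. The delta function becomes $\varepsilon\delta(a\cdot b)$. The four velocities form the rectangle
$$v,\qquad v'=v+a,\qquad v_*'=v+b,\qquad v_*=v+a+b .$$
Write $a=r\omega$ and $b=s\sigma$ with $(\omega,\sigma)$ orthonormal. Then $\delta(a\cdot b)\,da\,db=rs\,dr\,ds\,d\omega\,d\sigma$, and $d\omega\,d\sigma$ has total mass $8\pi^2$.

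Let $\mathcal F_{r,s}=\mathcal F_{s,r}$ be the average of $F$ over $(\omega,\sigma)$. Then $Q^{\alpha,\varepsilon}=Q_{\chi_\varepsilon}$, where
$$
Q_\chi(f)=\int_0^\infty\!\!\int_0^\infty[\chi(r)+\theta\chi(s)]^2\,\mathcal F_{r,s}\,rs\,dr\,ds,\qquad\chi_\varepsilon(r)=\varepsilon^{-2}\hat V(r/\varepsilon). \tag{2}
$$
Note that $r^3\chi_\varepsilon^2\,dr=\mu^3\hat V^2d\mu$ under $r=\varepsilon\mu$.

From now on $\chi$ is any real function with $\int_0^\infty(r+r^{5/2})\chi^2dr<\infty$. In Sections 2–6, $\beta$ may be any real number. Given $\omega$, we write $v=p\omega+y$ with $y\perp\omega$.

**Lemma 6.** The integrals in (2) converge absolutely if $\langle v\rangle^\ell f\in L^\infty$. The map $Q_\chi$ is Lipschitz on bounded sets of this weighted space.

*Proof.* Every monomial of $F$ contains $ff_*$ or $f'f_*'$. By symmetry we may replace the kernel by $\chi(r)^2$. It then suffices to bound
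$$
\langle v\rangle^\ell\int_{S^2}\int_{\omega^\perp}\big(\langle v\rangle^{-\ell}\langle v_*\rangle^{-\ell}+\langle v'\rangle^{-\ell}\langle v_*'\rangle^{-\ell}\big)\,db\,d\omega
$$
uniformly in $v$ and $r$.

The first term is bounded because $\ell>2$. In the second, the $b$-integral of $\langle v_*'\rangle^{-\ell}$ is $C\langle p\rangle^{2-\ell}$. Since $|y|\le|v'|$ and $|p|\le|v'|+r$,
$$
\langle v\rangle^\ell\langle v'\rangle^{-\ell}\langle p\rangle^{2-\ell}\lesssim1+\langle p\rangle^2\langle v'\rangle^{-\ell}\lesssim1+r^2\langle v+r\omega\rangle^{-\ell}.
$$
The surface integrals of $\langle\cdot\rangle^{-\ell}$ over all spheres are uniformly bounded, which finishes the proof. ∎

For given $r$ and $\omega$ define
$$
u^\pm(v)=u(v\pm r\omega/2),\qquad\bar u=\frac{u^++u^-}2,\qquad Du=\frac{u^+-u^-}r ,
$$
with $D=\partial_\omega=\omega\cdot\nabla_v$ when $r=0$. The operator $D$ is skew-adjoint, and
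$$D(uw)=Du\,\bar w+\bar u\,Dw .$$
Put
$$
m=m(f)=\bar f+\beta f^+f^-=\tfrac12\big[f^+(1+\beta f^-)+f^-(1+\beta f^+)\big],\qquad m_0=f(1+\beta f).
$$
If $f$ is admissible, then $m\ge0$.

Let $M_sz(v)$ be the mean of $z(v+s\sigma)$ over unit vectors $\sigma\perp\omega$. Let
$$Rz(v)=\int_{\omega^\perp}z(v+b)\,db=2\pi\int_0^\infty M_sz(v)\,s\,ds$$
be the Radon transform. Write $\mathbb E$ for the average over $\omega\in S^2$. For $A=R$ or a multiple of $M_s$, set
$$
j^A(f)=Df\,Am-m\,DAf,\qquad q_r^A(f)=\mathbb E\,Dj^A(f).
$$

**Lemma 7.** We have
$$
\mathcal F_{r,s}=\frac{r^2}2q_r^{M_s}(f),\qquad\int_0^\infty\mathcal F_{r,s}\,s\,ds=\frac{r^2}{4\pi}q_r^R(f),\qquad q_0^R=\frac14L^\beta .
$$

*Proof.* Since $f^\pm(1+\beta f^\mp)=m\pm\frac r2Df$, we have, with $z=v+a/2$,
$$F=r\,[Df(z)\,m(z+b)-m(z)\,Df(z+b)].$$
The mean of this over $\sigma$ is $rj^+$, where $j=j^{M_s}(f)$. The function $j$ is odd in $\omega$, so $\mathbb E\,j^+=\frac r2\mathbb E\,Dj$. This proves the first two identities.

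The third follows from the classical formula $\int_{S^2}\omega\otimes\omega\,\delta(\omega\cdot b)\,d\omega=\pi K(b)$. It gives $\mathbb E[\omega\otimes\omega\,Rz]=\frac14K*z$. ∎

The substitutions $(v,a)\mapsto(v+a,-a)$ and $(v,b)\mapsto(v+b,-b)$ change the sign of $F$. Hence
$$
\int\psi\,\mathcal F_{r,s}\,dv=\frac14\operatorname*{avg}_{\omega,\sigma}\int F\,\Box\psi\,dv,\qquad\Box\psi=\psi+\psi_*-\psi'-\psi_*'. \tag{3}
$$

The function $Rz$ depends on $v$ only through $p$, and
$$
\|Rz\|_{L^2(dp)}\lesssim\|\langle v\rangle^{3/2}z\|_{L^2},\qquad\mathbb E\|DRz\|_{L^2(dp)}^2\lesssim\|z\|_{L^2}^2 . \tag{4}
$$
The first bound is Cauchy–Schwarz. In the second, $z$ is independent of $\omega$, and we use the Fourier slice identity $\widehat{Rz}(\lambda)=\hat z(\lambda\omega)$. The symbol of $D$ has modulus at most $|\lambda|$, and $\lambda^2d\lambda\,d\omega$ is a multiple of Lebesgue measure on $\mathbb R^3$.

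## 3. Proof of Theorem 1

Let $\chi=\chi_\varepsilon$ and $T_r=\int\psi\,q_r^R(f)\,dv$. By Lemma 7,
$$
\int\psi\big(Q^{\alpha,\varepsilon}(f)-BL^\beta(f)\big)=\frac1{2\pi}\int_0^\infty r^3\chi^2\,(T_r-T_0)\,dr+2\theta Z, \tag{5}
$$
where
$$Z=\iint\chi(r)\chi(s)\Big(\int\psi\mathcal F_{r,s}\,dv\Big)rs\,dr\,ds .$$

Put $\underline r=\min(r,1)$ and $\Gamma=(1+r^2+s^2)^{-\nu/2}$. Both diagonals of the rectangle have length $\sqrt{r^2+s^2}$, and $\int\langle v\rangle^{-\nu}\langle v+u\rangle^{-\nu}dv\lesssim\langle u\rangle^{-\nu}$. Hence $\|F\|_{L^1_v}\lesssim\Gamma$. In particular $|T_r|\lesssim1$ for $r\ge1$. We also have $|\Box\psi|\lesssim\underline r\,\underline s$.

**(a)** In this part the constants in the bounds on $Z$ and $T_r$ are $C_\nu\|\psi\|_{W^{3,\infty}}(\|f\|_*^2+\alpha\|f\|_*^3)$.

The bound $\Gamma$ also holds for the $L^1$ norms of $\partial_rF$, $\partial_sF$ and $\partial_r\partial_sF$. Since $F$ vanishes when $r=0$ and when $s=0$, we get $\|F\|_{L^1}\lesssim\underline r\,\underline s\,\Gamma$. By (3), the inequality $2|xy|\le x^2+y^2$ and symmetry,
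$$
|Z|\lesssim\iint\chi(r)^2\,\underline r^4\,\Gamma\,rs\,dr\,ds\lesssim\int\chi^2\,\underline r^4\,r\,dr\le\mathcal E(\varepsilon).
$$

For $r\le1$ let $f_r=r^{-1}\int_{-r/2}^{r/2}f(\cdot+t\omega)\,dt$, so that $Df=\partial_\omega f_r$. Then
$$
T_r=-\mathbb E\int D\psi\,\big[\partial_\omega f_r\,Rm-m\,R\partial_\omega f_r\big]dv .
$$
Taylor's formula gives
$$|D\psi-\partial_\omega\psi|\lesssim r^2,\qquad|m-m_0|+|f_r-f|\lesssim r^2\langle v\rangle^{-\nu}.$$
Replace $D\psi$ by $\partial_\omega\psi$, then $m$ by $m_0$, then $f_r$ by $f$. In the last step, integrate by parts to remove $\partial_\omega$ from $f_r-f$. Each step costs $O(r^2)$.

Thus $|T_r-T_0|\lesssim\underline r^2$ for all $r$, and (5) is $O(\mathcal E(\varepsilon))$. By (1), changing $\beta$ to $\beta_0$ in $L^\beta$ gives the remaining term.

**(b)** Both operators are affine in $\beta$, so it suffices to show that (5) tends to $0$ for each fixed $\beta$. By (3),
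$$|Z|\lesssim\Big(\int_0^\infty r^{3/2}|\chi_\varepsilon|\cdot r^{-1/2}\underline r\,\langle r\rangle^{-3/2}dr\Big)^2 .$$
The functions $r^{3/2}|\chi_\varepsilon|$ are bounded in $L^2(dr)$ and concentrate at $r=0$. The other factor is in $L^2(dr)$. Hence $Z\to0$.

For $0<r\le1$, summation by parts and the symmetry of $R$ give
$$
T_r=\mathbb E\int\Big[f\,D^2\psi\,\overline{Rm}-m\,DR\big(f\,\overline{D\psi}\big)+m\,D\psi\,DRf\Big]dv .
$$
Write $\overline{D\psi}=\omega\cdot\nabla\psi+re_\omega$, with $e_\omega$ bounded. Apply the second bound of (4) to $f$ and to $f\partial_i\psi$. For all other factors apply the first bound, using that $rD$ is bounded on $L^2$. We find that this expression, as a bilinear form in $(f,m)$, is bounded by
$$C\|\langle v\rangle^{3/2}f\|_{L^2}\,\sup_\omega\|\langle v\rangle^{3/2}m\|_{L^2},$$
uniformly in $r$.

Let $f_n$ be mollifications of $f$. They are bounded by $C\langle v\rangle^{-\nu}$ and converge almost everywhere. Since $\nu>3$, the last bound gives $T_r(f_n)\to T_r(f)$ uniformly in $r\in(0,1]$. By (1), $T_0(f_n)\to T_0(f)$. The proof of (a) applies to each $f_n$. Hence $T_r(f)$ is bounded and tends to $T_0(f)$ as $r\to0$. Dominated convergence in $\mu=r/\varepsilon$ finishes the proof. ∎

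## 4. Sobolev estimates

### 4.1 Products

A *multiplier* is one of the following:

- a function $\Phi(x,v)$, with $|\Phi|_k=\|\Phi\|_{H^k(\Omega\times\mathbb R^3)}$;
- a function $\Phi(x,p)$, with $|\Phi|_k=\|\Phi\|_{H^k(\Omega\times\mathbb R)}$.

The second norm is used for Radon transforms, and the first for everything else.

In dimension at most $6$ we have $H^i\cdot H^j\subset L^2$ whenever $i,j\ge0$ and $i+j\ge4$. For multipliers of the second kind, apply this on each slice $y=\text{const}$. In both cases,
$$
\|u\Phi\|_0\lesssim\|u\|_i|\Phi|_j\quad(i+j\ge4),\qquad\|u\Phi\|_k\lesssim\|u\|_k|\Phi|_k\quad(k\ge4),\qquad\|\Phi\|_{L^\infty}\lesssim|\Phi|_4. \tag{6}
$$
For $N\ge6$ and $|\gamma|\le N$ it follows that
$$
\|\partial^\gamma(u\Phi)-u\,\partial^\gamma\Phi-\Phi\,\partial^\gamma u\|_1\lesssim\|u\|_N|\Phi|_N. \tag{7}
$$
Indeed, each term has at most $N$ derivatives on either factor and at most $N+1$ in total.

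For $r\le1$,
$$\|u^\pm\|_k+\|rDu\|_k\lesssim\|u\|_k,\qquad\|Du\|_k\lesssim\|u\|_{k+1},$$
and the same holds for $|\cdot|_k$.

### 4.2 Averaging over $\omega$

Call $z$ *elementary* if it is $u$, $u^\pm$ or $u^+w^-$, with $u,w$ independent of $\omega$. Put $[z]_k=\|u\|_k$ in the first two cases and $[z]_k=\|u\|_k\|w\|_k$ in the third.

**Lemma 8.** Let $0<r\le1$, $s>0$ and $k\ge4$. For elementary $z$,
$$
\mathbb E\big(|Rz|_k^2+|DRz|_k^2\big)\lesssim[z]_k^2,\qquad\mathbb E|M_sz|_k^2\lesssim\frac{[z]_k^2}s,\qquad\mathbb E|DM_sz|_k^2\lesssim\frac{[z]_k^2}{rs}.
$$
Moreover, both $A=R$ and $A=r^{3/2}s^{1/2}M_s$ satisfy, uniformly in $r$ and $s$,
$$
\mathbb E\big(|Az|_k^2+|DAz|_k^2\big)\lesssim[z]_k^2,\qquad\|\mathbb E\,D^2Au\|_{L^2}\lesssim\|u\|_0. \tag{8}
$$

*Proof.* By density we may take Schwartz functions. Let $(\eta,\xi)$ be dual to $(x,v)$. We have $\|z\|_k\lesssim[z]_k$ for every $\omega$. We also have $|\hat z|\lesssim\hat Z$, where $\hat Z=|\hat u|$ or $\hat Z=|\hat u|*|\hat w|$. This majorant does not depend on $\omega$, and $\|Z\|_{H^k}\lesssim[z]_k$ because $H^k$ is an algebra. The proof of (4) now gives the bounds for $R$.

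The symbol of $M_s$ is the Bessel function $J_0(s|\xi\times\omega|)$. Since $|J_0(t)|\le t^{-1/2}$,
$$\mathbb E\,J_0(s|\xi\times\omega|)^2\lesssim(s|\xi|)^{-1}.$$
The squared modulus of the symbol of $D$ is at most $\min(|\xi|,2/r)^2\le2|\xi|/r$. Together with the majorant, this bounds $DM_sz$, and also the part $|\xi|\ge1$ of $M_sz$.

For $|\xi|\le1$, note that $|\xi|^{-1}$ is integrable there and that, uniformly in $\xi$ and $\omega$,
$$\int\langle\eta\rangle^{2k}|\hat z(\eta,\xi)|^2d\eta\lesssim\|z\|^2_{L^1_vH^k_x}\lesssim\|z\|_k^2 .$$
This completes the first three bounds, and the first part of (8) follows.

For $z=u$, the bounds on $DRz$ and $DM_sz$ hold with $k=0$ and no weight. If $A=r^{3/2}s^{1/2}M_s$, the second part of (8) follows from $|D\Phi|_0\le\frac2r|\Phi|_0$. If $A=R$, it follows by duality from
$$\int\phi\,D^2Ru\,dx\,dv=-\int DR\phi\,DRu\,dx\,dp. \qquad ∎$$

### 4.3 Large momentum transfers

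By a *polynomial map* we mean the sum of a quadratic and a cubic map. By polarization, a bound for such a map on balls gives comparable bounds for its two multilinear parts. In particular it gives Lipschitz bounds on balls.

**Lemma 9.** Let $|w(s)|\le2$, $k\ge4$ and $r>0$. Then $f\mapsto\int_0^\infty w(s)\mathcal F_{r,s}\,s\,ds$ is a polynomial map on $X^k$ of norm at most $C(1+|\beta|)\langle r\rangle$.

*Proof.* Fix $\omega$. Put
$$\tau f=f(\cdot+a),\qquad u_\pm=f(1+\beta\tau^{\pm1}f),\qquad R^wz=\int_{\omega^\perp}w(|b|)z(\cdot+b)\,db .$$
Then
$$\int_{\omega^\perp}wF\,db=\tau u_-\,R^wu_+-u_+\,\tau R^wu_- .$$
By (6), $\|u_\pm\|_k\lesssim\|f\|_k+|\beta|\|f\|_k^2$ uniformly in $a$. Cauchy–Schwarz on planes gives
$$\sup_y\big\|\langle p\rangle^{\ell-1}\partial^\kappa R^wz\big\|_{L^2_{x,p}}\lesssim\|z\|_k\qquad(|\kappa|\le k).$$
From $\langle v\rangle\le\langle v+a\rangle\langle p\rangle$ and $\langle v\rangle\lesssim\langle r\rangle\langle v+a\rangle$ we obtain
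$$\langle v\rangle^\ell\lesssim\langle r\rangle\langle v+a\rangle^\ell\langle p\rangle^{\ell-1}.$$
Use this to distribute the weight in the first product. In the second product, put the weight on $u_+$. Leibniz's rule and the Sobolev product estimate on slices $y=\text{const}$ give the claim. ∎

Define the symmetric function
$$w(r,s)=\frac{[\chi(r)+\theta\chi(s)]^2}{\chi(r)^2+\chi(s)^2}\in[0,2],$$
with $0/0=0$. By symmetry, the kernel in (2) can be replaced by $2\chi(r)^2w(r,s)$. So for fixed $\chi$, Lemma 9 shows that $Q_\chi$ is a bounded polynomial map on $X^k$.

Our uniform estimates involve only the quantities
$$
B_\chi=\frac1{8\pi}\int_0^1r^3\chi^2dr,\qquad E_\chi=\int_0^1r^5\chi^2dr+\int_1^\infty r^{5/2}\chi^2dr,\qquad\Lambda_\chi=B_\chi+E_\chi .
$$
By Cauchy–Schwarz,
$$
\int_0^1r^3|\chi|\,dr+\int_1^\infty s^{1/2}|\chi|\,ds\lesssim E_\chi^{1/2}. \tag{9}
$$

Expand the square in (2) and use Lemma 7. This gives $Q_\chi=Q^{\rm d}+Q^{\rm e}+Q^{\rm far}$, where
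$$
Q^{\rm d}=\frac1{2\pi}\int_0^1r^3\chi(r)^2\,q_r^R\,dr,\qquad Q^{\rm e}=2\theta\int_0^1\!\!\int_r^\infty\chi(r)\chi(s)\,r^3s\,q_r^{M_s}\,ds\,dr,
$$
$$
Q^{\rm far}=2\int_1^\infty\!\!\int_0^\infty\big[\chi(r)^2+\theta\mathbf 1_{s>1}\chi(r)\chi(s)\big]\mathcal F_{r,s}\,rs\,ds\,dr .
$$
On $\{r,s>1\}$, symmetry lets us replace the last bracket by $\chi(r)^2w(r,s)$. By Lemma 9,
$$
Q^{\rm far}\text{ is a polynomial map on }X^k\text{ of norm }O(E_\chi). \tag{10}
$$

## 5. Consistency

**Proposition 10.** Let $k\ge4$ and $|\beta|\le K_0$. The polynomial map $Q_\chi-B_\chi L^\beta:X^{k+4}\to X^k$ has norm at most $CE_\chi$. The polynomial map $L^\beta:X^{k+2}\to X^k$ has norm at most $C$. Here $C=C(k,\ell,K_0)$.

*Proof.* The claim about $L^\beta=4q_0^R$ follows from $\|u\,Rz\|_{k+1}\lesssim\|u\|_{k+1}\|z\|_{k+1}$.

Let $\|g\|_{k+4}\le1$ and $r\le1$. Taylor's formula and the identity $g^+g^-=\bar g^2-\frac{r^2}4(Dg)^2$ give
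$$\|Dg-\partial_\omega g\|_{k+1}+\|m-m_0\|_{k+1}\lesssim r^2 .$$
Write $j_r$ for $j^R(g)$ at step size $r$. Then $\|j_r-j_0\|_{k+1}\lesssim r^2$ and $\|j_0\|_{k+3}\lesssim1$. Since
$$Dj_r-\partial_\omega j_0=D(j_r-j_0)+(D-\partial_\omega)j_0,$$
we get $\|q_r^R(g)-q_0^R(g)\|_k\lesssim r^2$. Hence $\|Q^{\rm d}(g)-B_\chi L^\beta(g)\|_k\lesssim E_\chi$.

For the exchange term $Q^{\rm e}$, write
$$j^{M_s}(g)=Dg\,(M_s-1)m-m\,(M_s-1)Dg .$$
Since $|J_0(t)-1|\le t^2/4$, this gives $\|q_r^{M_s}(g)\|_k\lesssim s^2$. Lemma 8 also gives $\|q_r^{M_s}(g)\|_k\lesssim s^{-1/2}$. Use the first bound for $s\le1$ and the second for $s>1$. By (9), $\|Q^{\rm e}(g)\|_k\lesssim E_\chi$.

Together with (10), this proves the proposition. ∎

For $\chi=\chi_\varepsilon$, the definitions give
$$
E_\chi+|B_\chi-B|\le2\mathcal E(\varepsilon). \tag{11}
$$
So for smooth functions the operators converge in norm, at rate $\mathcal E(\varepsilon)$.

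## 6. Stability

The next estimate is the main step. It is a one-sided Lipschitz bound that loses neither derivatives nor weights on $f-g$.

**Proposition 11.** Let $N\ge6$, let $f$ be admissible, and suppose $\|f\|_N+\|g\|_{N+2}+|\beta|\le K_0$. Then
$$
\big(Q_\chi(f)-Q_\chi(g),\,f-g\big)_N\le C(N,\ell,K_0)\,\Lambda_\chi\,\|f-g\|_N^2 .
$$

Throughout this section put
$$h=f-g,\qquad m=m(f),\qquad m_g=m(g),\qquad n=m-m_g=\bar h+\beta(g^+h^-+h^+g^-+h^+h^-).$$

**Lemma 12.** Let $0<r\le1$, and let $A=R$ or $A=r^{3/2}s^{1/2}M_s$. Define
$$\mathcal D_r^A=\sum_{|\gamma|\le N}\mathbb E\int\overline W\,Am\,|D\partial^\gamma h|^2 .$$
Then, uniformly in $r$ and $s$,
$$
\big|\big(q_r^A(f)-q_r^A(g),h\big)_N+\mathcal D_r^A\big|\lesssim\|h\|_N^2 .
$$

*Proof.* Assume $h\ne0$. Put $\rho=Am$ and
$$
S(\omega)=1+|\rho|_N+|D\rho|_N+|DAf|_N+|DAg|_{N+1}+\frac{|An|_N+|DAn|_N+|DAh|_N}{\|h\|_N}.
$$
Both $m$ and $n$ are linear combinations of elementary functions, so (8) gives $\mathbb ES\lesssim1$.

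Write $U\equiv U'$ if $\|D(U-U')\|_0\lesssim S\|h\|_N$. This holds in particular if $\|U-U'\|_1\lesssim S\|h\|_N$.

Fix $|\gamma|\le N$ and let $H=\partial^\gamma h$. We must evaluate $\mathbb E\int WH\,D\partial^\gamma J$, where
$$
J=j^A(f)-j^A(g)=\rho\,Dh+Dg\,An-\big(m_g\,DAh+n\,DAg+n\,DAh\big).
$$
It is enough to know $\partial^\gamma J$ modulo $\equiv$.

*Step 1: reduction to principal terms.* We have $D(Dg\,An)=D^2g\,\overline{An}+\overline{Dg}\,DAn$. By (6), this is $O(S\|h\|_N)$ in $X^N$. Hence $\partial^\gamma(Dg\,An)\equiv0$.

Next, with $H_i=\partial^{\gamma-e_i}h$,
$$\partial^\gamma(\rho\,Dh)\equiv\rho\,DH+\sum_i\gamma_i\,\partial_i\rho\,DH_i .$$
Indeed, for $|\kappa|\ge2$,
$$
D\big(\partial^\kappa\rho\,D\partial^{\gamma-\kappa}h\big)=\overline{\partial^\kappa\rho}\;D^2\partial^{\gamma-\kappa}h+\partial^\kappa D\rho\;\overline{D\partial^{\gamma-\kappa}h},
$$
and (6) applies with indices $|\kappa|-2$ and $N-|\kappa|$.

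By (7),
$$\partial^\gamma\big(m_g\,DAh+n\,DAg+n\,DAh\big)\equiv m\,DAH+\partial^\gamma n\;DAf .$$
Here we also discarded $\partial^\gamma m_g\,DAh$ and $n\,\partial^\gamma DAg$. Both are $O(S\|h\|_N)$ in $X^1$, by the extra regularity of $g$.

Applying (7) to $n$ gives, up to an error $O(\|h\|_N)$ in $X^1$,
$$
\partial^\gamma n=\bar H+\beta(f^-H^++f^+H^-)=(1+2\beta\bar f)\bar H-\tfrac12\beta r^2\,Df\,DH .
$$

Altogether,
$$
\partial^\gamma J\equiv\rho\,DH+\sum_i\gamma_i\,\partial_i\rho\,DH_i+c_1\bar H+c_2r^2DH-m\,DAH, \tag{12}
$$
where $c_1=-(1+2\beta\bar f)DAf$ and $c_2=\frac12\beta\,Df\,DAf$. Since $N\ge6$,
$$\|\rho\|_{W^{2,\infty}}+\|c_1\|_{W^{1,\infty}}+\|c_2\|_{L^\infty}\lesssim S .$$

*Step 2: the first four terms of (12).* We use
$$\int WH\,DU=-\int\big(\overline W\,DH+DW\,\bar H\big)U,\qquad\bar H\,DH=\tfrac12D(H^2),\qquad DH=\partial_iDH_i .$$
These give
$$
\begin{aligned}
\int WH\,D(\rho\,DH)&=-\int\overline W\rho\,|DH|^2+\tfrac12\int D(\rho\,DW)\,H^2,\\
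\int WH\,D(\partial_i\rho\,DH_i)&=\tfrac12\int\partial_i(\overline W\partial_i\rho)\,|DH_i|^2-\int DW\,\partial_i\rho\,\bar H\,DH_i,\\
\int WH\,D(c_1\bar H)&=\tfrac12\int D(c_1\overline W)\,H^2-\int c_1\,DW\,\bar H^2,\\
\int WH\,D(c_2r^2DH)&=-\int c_2\;rD(WH)\;rDH .
\end{aligned}
$$
Derivatives of $W$ are $O(W)$, and so are their translates by bounded vectors. Also $\|DH_i\|_0\lesssim\|h\|_N$. Hence every term on the right, except $-\int\overline W\rho|DH|^2$, is $O(S\|h\|_N^2)$.

*Step 3: the last term of (12).* Write
$$
D(m\,DAH)=Dm\;\overline{DAH}+\frac{\bar m-m_0}r\;rD(DAH)+m_0\,D^2AH .
$$
We have $\|Dm\|_4+\|(\bar m-m_0)/r\|_4\lesssim1$ and $|DAH|_0\lesssim S\|h\|_N$. So the first two terms are $O(S\|h\|_N)$ in $X^0$.

The function $m_0$ does not depend on $\omega$. By (8),
$$\|\mathbb E[m_0\,D^2AH]\|_0\le\|\langle v\rangle^\ell m_0\|_{L^\infty}\,\|\mathbb E\,D^2AH\|_{L^2}\lesssim\|h\|_N .$$
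Averaging over $\omega$ and summing over $\gamma$ proves the lemma. ∎

*Proof of Proposition 11.* The contribution of $Q^{\rm far}$ is controlled by (10).

The integrals defining $Q^{\rm d}$ and $Q^{\rm e}$ converge in $X^N$. This is because (6) and Lemma 8 give $r^2\|q_r^R(f)\|_N\lesssim1$ and $r^2\|q_r^{M_s}(f)\|_N\lesssim\langle s\rangle^{-1/2}$.

Put $\mathcal D_{r,s}=\mathcal D_r^{M_s}$. Since $f$ is admissible and bounded,
$$0\le\mathcal D_{r,s}\lesssim r^{-2}\|h\|_N^2,\qquad 2\pi\int_0^\infty\mathcal D_{r,s}\,s\,ds=\mathcal D_r^R\lesssim r^{-2}\|h\|_N^2 .$$
By Lemma 12, the contribution of $Q^{\rm d}+Q^{\rm e}$ is at most
$$
-\int_0^1\!\!\int_0^\infty\big[\chi(r)^2+2\theta\mathbf 1_{s>r}\chi(r)\chi(s)\big]\mathcal D_{r,s}\,r^3s\,ds\,dr+C(B_\chi+P)\|h\|_N^2,
$$
where
$$P=\int_0^1\!\!\int_r^\infty|\chi(r)\chi(s)|\,r^{3/2}s^{1/2}\,ds\,dr .$$

Completing the square, the bracket is at least $-\mathbf 1_{s>r}\chi(s)^2$. So the first term is at most
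$$C\|h\|_N^2\int_0^\infty\chi(s)^2\,s\min(s,1)^2\,ds\lesssim\Lambda_\chi\|h\|_N^2 .$$

To bound $P$, put $\phi=r^{3/2}|\chi|$. By Hardy's inequality, the part $s\le1$ equals
$$\int_0^1\phi(s)\,\frac1s\int_0^s\phi(r)\,dr\,ds\le2\|\phi\|_{L^2(0,1)}^2\lesssim B_\chi .$$
By (9), the part $s>1$ is $O\big((B_\chi E_\chi)^{1/2}\big)$. Thus $P\lesssim\Lambda_\chi$. ∎

## 7. Convergence of solutions

### Proof of Theorems 2 and 4

We treat the equation $\partial_tf+v\cdot\nabla_xf=Q_\chi(f)$ for general $\chi$.

*Existence for fixed $\chi$.* Free transport is a strongly continuous group on $X^N$, and $Q_\chi$ is a bounded polynomial map on $X^N$. Picard iteration gives a unique maximal solution. It continues as long as $\|f\|_N$ stays bounded.

*Admissibility.* Let $\Pi$ be the projection of $\mathbb R$ onto the interval $\{z:z\ge0,\ 1+\beta z\ge0\}$, and put $d=|f-\Pi f|$. The form of $F$ shows that $Q_\chi(\Pi f)\ge0$ where $f<\Pi f$, and $Q_\chi(\Pi f)\le0$ where $f>\Pi f$. Hence, along characteristics,
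$$(\partial_t+v\cdot\nabla_x)d\le|Q_\chi(f)-Q_\chi(\Pi f)| .$$
Lemma 6 and Grönwall's inequality for $\|\langle v\rangle^\ell d\|_{L^\infty}$ give $d=0$.

*Energy inequality.* Free transport is unitary on $X^0$. The commutator $[\partial^\gamma,v\cdot\nabla_x]$ has constant coefficients and order at most $|\gamma|$. Therefore, if $\partial_th+v\cdot\nabla_xh=\Sigma$ with $h,\Sigma\in C_tX^k$, then
$$
\frac d{dt}\|h\|_k^2\le C\|h\|_k^2+2(\Sigma,h)_k. \tag{13}
$$

*Comparison with $g$.* Put $e=E_\chi+|B_\chi-B|+|\beta-\beta_0|$, and assume $e\le1$. Then $\Lambda_\chi\le B+1$. For $h=f-g$,
$$\Sigma=\big[Q_\chi(f)-Q_\chi(g)\big]+\big[Q_\chi(g)-BL^{\beta_0}(g)\big].$$
By Proposition 10, the second bracket is $O(e)$ in $X^N$. As long as $\|h\|_N\le1$, Proposition 11 and (13) give
$$\frac d{dt}\|h\|_N^2\le C\|h\|_N^2+Ce\|h\|_N .$$
Hence
$$
\|h(t)\|_N\le C_T\big(\|h(0)\|_N+te\big). \tag{14}
$$
If $\|h(0)\|_N+e$ is small, the right side is below $\frac12$ on $[0,T]$. By continuity, $f$ exists on $[0,T]$ and (14) holds there. With (11), this is the estimate of Theorem 2.

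For Theorem 4, take $\chi(r)=(\log(1/\varepsilon))^{-1/2}(\varepsilon^2+r^2)^{-1}$. Since
$$\int_0^1\frac{r^3\,dr}{(\varepsilon^2+r^2)^2}=\log\frac1\varepsilon+O(1)$$
and $(\varepsilon^2+r^2)^{-2}\le r^{-4}$, we get $E_\chi+|B_\chi-1/8\pi|\lesssim1/\log(1/\varepsilon)$. Now apply (14).

*Local existence for (L).* Let $g_0\in X^{N+4}$ be admissible for $\beta_0$. Let $f^\varepsilon$ solve (B) with $\alpha=\alpha_0$ and datum $g_0$.

Apply Proposition 11 with $g=0$ and with $N+4$ in place of $N$. By (13), $f^\varepsilon$ is bounded in $X^{N+4}$ on an interval $[0,T]$ independent of $\varepsilon$.

By Proposition 10,
$$\|(Q^{\alpha_0,\varepsilon}-Q^{\alpha_0,\varepsilon'})(f^{\varepsilon'})\|_N\lesssim\mathcal E(\varepsilon)+\mathcal E(\varepsilon').$$
The comparison argument, with $f^{\varepsilon'}$ in place of $g$, shows that $f^\varepsilon$ is Cauchy in $C([0,T];X^N)$ as $\varepsilon\to0$. By interpolation it converges in $C([0,T];X^{N+2})$. The limit is bounded in $X^{N+4}$, and it solves (L) by Proposition 10. ∎

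### Proof of Corollary 5

Let $g$ be the local solution just constructed. It suffices to show that $G=g$ near $t=0$, since $G$ then satisfies the hypotheses of Theorem 2 on every $[0,T]$.

Put $h=G-g$ and $n=m_0(G)-m_0(g)=(1+2\beta_0g)h+\beta_0h^2$. Let $\mathbf a[z]=K*z$ and $\mathbf b[z]=\operatorname{div}\mathbf a[z]$, so that $\operatorname{div}\mathbf b[z]=-8\pi z$. Then
$$
L^{\beta_0}(G)-L^{\beta_0}(g)=\operatorname{div}\big(\mathbf a[m_0(G)]\nabla h-n\,\mathbf b[G]\big)+\operatorname{div}\big(\mathbf a[n]\nabla g-m_0(g)\,\mathbf b[h]\big).
$$
The second divergence is $O(\|h\|_0)$ in $X^0$, because $K,\nabla K\in L^1+L^\infty$ and $g\in X^{10}$.

Test the first divergence against $Wh$ and discard the nonpositive diffusion term. Integrate the rest by parts, using
$$n\nabla h=\tfrac12(1+2\beta_0g)\nabla h^2+\tfrac13\beta_0\nabla h^3 .$$
The functions $G$, $h$, $\mathbf a[m_0(G)]$, $\mathbf b[m_0(G)]$ and $\mathbf b[G]$ are bounded up to $t=0$. So the result is at most $C\|h\|_0^2$.

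Thus $\frac d{dt}\|h\|_0^2\le C\|h\|_0^2$ for $t>0$. Convergence in $L^1$ and the weighted bounds give $\|h(t)\|_0\to0$ as $t\to0$. Hence $h=0$. ∎

## 8. Proof of Theorem 3

Take $\Omega=\mathbb T^3$, $\ell=4$, $\chi=\chi_\varepsilon$, and functions independent of $x$. In coordinates $v=(v_1,v_2,v_3)$, put
$$\psi_0=v_1v_2\in L^2(W^{-1}dv),\qquad G_\tau=\exp\big(-|v|^2/2+\tau\psi_0\big)\quad(|\tau|\le\tfrac12).$$

*The quadratic part.* First set $\beta=0$, keeping $\theta$ in the kernel. Define
$$\Psi(\tau)=\int\psi_0\,\big(Q_\chi(G_\tau)-BL^0(G_\tau)\big)dv .$$
Then $\Psi(0)=0$. By Proposition 10 and (11), $|\Psi''|\le C\mathcal E(\varepsilon)$ with an absolute constant $C$.

For $f=G_\tau$ we have $F=ff_*(e^{-\tau\Box\psi_0}-1)$ and $\Box\psi_0=a_1b_2+a_2b_1$. Also
$$\int G_0(v)G_0(v+u)\,dv=\pi^{3/2}e^{-|u|^2/4}.$$
By (3), there is an absolute constant $c_0>0$ such that
$$
\frac d{d\tau}\Big|_{\tau=0}\int\psi_0\,\mathcal F_{r,s}\,dv=-c_0\,r^2s^2e^{-(r^2+s^2)/4}.
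$$
Insert this in (5), and use Lemma 7 and $\int_0^\infty s^3e^{-s^2/4}ds=8$. The Landau term is obtained by letting $r\to0$. We find
$$
\Psi'(0)=2c_0\Big[8Y-\theta\Big(\int_0^\infty\chi\,r^3e^{-r^2/4}dr\Big)^2\Big],\qquad Y=\int_0^\infty\chi^2r^3\big(1-e^{-r^2/4}\big)dr .
$$
By Cauchy–Schwarz, the squared integral is at most
$$
Y\int_0^\infty\frac{r^3e^{-r^2/2}}{1-e^{-r^2/4}}\,dr=Y\sum_{n\ge2}\frac8{n^2}=8Y\Big(\frac{\pi^2}6-1\Big).
$$
So the exchange term cannot cancel the direct term. Since $1-e^{-r^2/4}\gtrsim\min(1,r^2)$,
$$\Psi'(0)\ge16c_0\Big(2-\frac{\pi^2}6\Big)Y\gtrsim\mathcal E(\varepsilon).$$
Hence there are absolute constants $\tau,c_1>0$ with $\Psi(\tau)\ge2c_1\mathcal E(\varepsilon)$.

By Proposition 10, $\|Q_\chi(G_\tau)-BL^0(G_\tau)\|_0\le C\mathcal E(\varepsilon)$. We may therefore replace $\psi_0$ by a fixed $\psi\in C_c^\infty$ close to it in $L^2(W^{-1}dv)$, and keep the lower bound $c_1\mathcal E(\varepsilon)$.

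*The full operator.* Let $f_0=\lambda G_\tau$ and $\mathcal R=Q^{\alpha,\varepsilon}-BL^{\beta_0}$. Applying Proposition 10 to the cubic parts gives
$$
\int\psi\,\mathcal R(f_0)\ge\big(c_1\lambda^2-C\alpha\lambda^3\big)\mathcal E(\varepsilon)-CB|\alpha-\alpha_0|\lambda^3 .
$$
Choose $\lambda>0$ small, depending only on $\alpha_0$. Then $f_0$ is admissible for all $\alpha\le\alpha_0+1$, and the first claim follows.

*Solutions.* Apply Theorem 2 with $N=8$. By uniqueness and translation invariance, $f^\varepsilon$ is homogeneous, and so is its limit $g$.

For $h=f^\varepsilon-g$, estimate (14) gives $\|h(t)\|_8\lesssim t\,\mathcal E(\varepsilon)$. Also $\|g(t)-f_0\|_8\lesssim t$. Write
$$
\partial_th=\mathcal R(f_0)+\big[\mathcal R(g)-\mathcal R(f_0)\big]+\big[Q^{\alpha,\varepsilon}(f^\varepsilon)-Q^{\alpha,\varepsilon}(g)\big].
$$
By Proposition 10, as maps from bounded subsets of $X^8$ to $X^4$, $\mathcal R$ has Lipschitz constant $O(\mathcal E(\varepsilon))$ and $Q^{\alpha,\varepsilon}$ has Lipschitz constant $O(1)$. Both brackets are therefore $O(t\,\mathcal E(\varepsilon))$. Integrating in time,
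$$\int\psi\,h(t)\,dv\ge(ct-Ct^2)\,\mathcal E(\varepsilon),$$
which proves the second claim. ∎
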